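\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\lrt}{\longrightarrow}
\newcommand{\la}{\lambda}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\Prj}{\mathrm{Prj}\text{-}}
\newcommand{\prj}{\mathrm{prj}\text{-}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\HT}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\thick}{thick}

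\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{scorollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Derived equivalences via chain maps]{Derived equivalences of functor categories via chain maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 16E35, 18A25}
\keywords{Functor category; relative derived category; tilting complex; derived equivalence.}

\begin{abstract}
Let $\CT$ be a uniformly bounded, self-orthogonal and self-small set of complexes of modules over a small preadditive category $\CS$. We give a short proof of the theorem of Asadollahi, Hafezi and Vahed that identifies the derived category of $\CT$ with the derived category of $\CS$ relative to $\CT$. The proof uses only ordinary modules and rests on one double complex. We also show that self-smallness has to be required in all degrees.
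\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A tilting module is a bimodule, and the derived equivalence attached to it comes from the tensor--Hom adjunction \cite{Hap, CPS}. Rickard \cite{Ric} showed that tilting complexes give derived equivalences as well. His theorem is harder because the endomorphism ring of a tilting complex acts on it only up to homotopy; see \cite{JKS} for a recent survey.

Asadollahi, Hafezi and Vahed \cite{AHV} extended the theorem to functor categories, allowing complexes whose terms are neither projective nor finitely generated. Let $\CS$ be a small preadditive category, and write $\Hom_{\K}$ for morphisms in the homotopy category $\K(\Mod\CS)$. Consider the following conditions on a set $\CT$ of complexes, regarded as a full subcategory of $\K(\Mod\CS)$.
\begin{itemize}
\item[(P1)] For $T\in\CT$, any family $(T_\la)$ in $\CT$ and any $i\in\Z$, the canonical map
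\[\textstyle\bigoplus_\la\Hom_{\K}(T,T_\la[i])\lrt\Hom_{\K}(T,\bigoplus_\la T_\la[i])\]
is bijective.
\item[(P2)] If $T,T'\in\CT$ and $i\neq0$, then $\Hom_{\K}(T,T'[i])=0$.
\item[(P3)] For some $n\geq 0$, all members of $\CT$ are concentrated in degrees $[-n,n]$.
\end{itemize}
Their main result \cite[Theorem 3.20]{AHV} is a triangle equivalence
\[\D(\Mod\CT)\simeq\D_{\CT}(\Mod\CS)\]
onto the relative derived category, together with its restrictions to four subcategories. We reprove it, with all four restrictions, as Theorem \ref{main}.

In \cite{AHV}, condition (P1) is displayed for $i=0$ only, but it is used for every $i$, for instance in \cite[Lemma 3.5]{AHV}. No generality is lost by including the shifts, since the conclusion of the theorem implies (P1) for every $i$ (Proposition \ref{necessary}). With $i=0$ alone the theorem is false (Example \ref{padic}).

Two methods are available for results of this kind. The proof in \cite{AHV} follows Rickard. It totalizes complexes over $\K(\Mod\CS)$ by choosing higher homotopies for objects and for morphisms, checks that this defines a triangle functor, and then uses compact generation and Brown representability. The shortest method previously known to us is Keller's \cite{Kel, Kel2}. One forms the differential graded (dg) category on $\CT$ and compares it with its truncation and its cohomology. This requires resolutions of dg modules, the invariance of their derived categories under quasi-equivalences, and an infinite d\'evissage. In the present generality, the d\'evissage also requires a proof that the members of $\CT$ are compact in the localizing subcategory that they generate.

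We use instead the fact that chain maps do act on a complex. Let $\CR$ be the ordinary category of chain maps between the members of $\CT$ and certain contractible complexes $M\xrightarrow{1}M$, called discs. We show that the two functors
\[\xymatrix@C=6pc{\D(\Mod\CT)\ar[r]^-{\text{extend by zero}}&\D(\Mod\CR)&\D_{\CT}(\Mod\CS)\ar[l]_-{X\mapsto\Hom^\bullet(-,X)}}\]
are fully faithful and have the same image, namely the complexes that are acyclic at the discs. The reason is that the negative components of $\Hom^\bullet(T,-)$ are represented by discs. Both assertions then follow by reading one double complex along its rows and along its columns (Lemma \ref{key}). This double complex has finitely many rows, so unbounded complexes and non-compact $\CT$ need no extra work. Higher homotopies, dg modules, infinite d\'evissage and Brown representability do not occur. The one substantial result we quote for the equivalence is that complexes of ordinary modules have K-projective resolutions.

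Several ingredients are borrowed. The adjunction argument of Proposition \ref{image} is the usual one in tilting theory, and truncating the Hom complex in degree zero is Keller's device \cite{Kel, Kel2}. The idea of passing from a stable category back to the Frobenius category, with its projective-injective objects, underlies the realization functor of Keller and Vossieck \cite{KV} for bounded complexes; see Letz and Sauter \cite{LS} for a full account. Chen and Chen \cite{CC} study the related comparison between factor categories and Verdier quotients of bounded homotopy categories. Our contribution is the use of the category $\CR$ and Lemma \ref{key} to obtain the whole theorem; we have not seen this argument elsewhere.

Section 2 fixes notation. Section 3 contains the proof and recovers Rickard's equivalence. Section 4, which the proof does not use, discusses (P1).

\section{Preliminaries}
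For a small preadditive category $\CC$, the objects of $\Mod\CC$ are the additive functors from $\CC^{\mathrm{op}}$ to abelian groups. A module is free if it is a direct sum of representable modules $\CC(-,V)$. The projective, resp.\ finitely generated projective, modules form the subcategory $\Prj\CC$, resp.\ $\prj\CC$. The letters $\BC$, $\K$ and $\D$ stand for the category of complexes, the homotopy category and the derived category. Subcategories of derived categories are taken to be closed under isomorphisms. With this convention, $\K^{\bb}(\Prj\CC)$, resp.\ $\K^{\bb}(\prj\CC)$, is the thick subcategory of $\D(\Mod\CC)$ generated by the free, resp.\ representable, modules.

\begin{para}\label{tensor}{\sc Hom and tensor products.}
For complexes $U$ and $X$, the complex $\Hom^\bullet(U,X)$ has components $\Hom^p(U,X)=\prod_i\Hom(U^{i-p},X^i)$ and differential $f\mapsto df-(-1)^pfd$. Its $0$-cycles are the chain maps, and its $p$-th cohomology is $\Hom_{\K}(U,X[p])$.

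For an additive covariant functor $F$ on $\CC$ with values in a module category, $-\otimes_{\CC}F$ denotes the left adjoint of $Y\mapsto\Hom(F(-),Y)$. The tensor product preserves direct sums in each variable, and
\[\CC(-,V)\otimes_{\CC}F\cong F(V),\qquad M\otimes_{\CC}\CC(V,-)\cong M(V).\]
If $P$ is a complex of modules and $F$ is a complex of such functors, then $P\otimes_{\CC}F$ is the total complex of the double complex with \emph{rows} $P\otimes_{\CC}F^p$ and \emph{columns} $P^j\otimes_{\CC}F$. Its differential sends $x\otimes y$ to $dx\otimes y+(-1)^jx\otimes dy$, for $x$ of degree $j$.
\end{para}

\begin{para}\label{double}{\sc Double complexes.}
Consider a morphism between double complexes that have only finitely many nonzero rows. If it is a quasi-isomorphism on every row, or on every column, then it is a quasi-isomorphism on total complexes. Indeed, the filtrations by rows and by columns are both finite in each total degree.
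\end{para}

\begin{para}\label{res}{\sc Resolutions.}
A complex $P$ is K-projective if every chain map from $P$ to an acyclic complex is null-homotopic. Every complex $N$ of $\CC$-modules admits a quasi-isomorphism $P\to N$ in which $P$ is K-projective and has projective terms \cite{Sp, BN}. We call this a \emph{resolution} of $N$. If the cohomology of $N$ is bounded above, then $P$ can be chosen bounded above.
\end{para}

\begin{para}\label{quot}{\sc Verdier quotients.}
Let $\CN$ be a thick subcategory of a triangulated category $\CK$, and let ${}^\perp\CN$ consist of the objects $X$ with $\Hom_{\CK}(X,\CN)=0$. For $X\in{}^\perp\CN$ and any $Y$, the canonical map $\Hom_{\CK}(X,Y)\to\Hom_{\CK/\CN}(X,Y)$ is bijective; see \cite[Lemma 9.1.5]{Ne}.
\end{para}

\begin{para}\label{rel}{\sc Relative derived categories.}
Let $\CT$ be a set of objects of $\K(\Mod\CS)$. To a complex $X$ we attach the $\CT$-modules
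\[\HT^i_{\CT}(X)=\Hom_{\K}(-,X[i])|_{\CT},\qquad i\in\Z.\]
If they all vanish, $X$ is called $\CT$-acyclic. The relative derived category $\D_{\CT}(\Mod\CS)$ is the Verdier quotient of $\K(\Mod\CS)$ by the $\CT$-acyclic complexes. As for ordinary derived categories, boundedness refers to cohomology: $X$ lies in $\D^-_{\CT}(\Mod\CS)$, resp.\ $\D^{\bb}_{\CT}(\Mod\CS)$, if $\HT^i_{\CT}(X)=0$ for $i\gg0$, resp.\ $|i|\gg0$. Remark \ref{compare} compares this with the descriptions used in \cite{AHV}.

Let $\CL\subseteq\K(\Mod\CS)$ be the left orthogonal of the $\CT$-acyclic complexes. It is a thick subcategory and contains the class $\oplus\CT$ of direct sums of members of $\CT$. Hence it contains the thick subcategories $\thick(\CT)$ and $\thick(\oplus\CT)$ of $\K(\Mod\CS)$. By \ref{quot}, all three embed fully in $\D_{\CT}(\Mod\CS)$.
\end{para}

\section{Derived equivalences via chain maps}
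We first construct two adjunctions, then compute their units, and finally deduce the theorem.

\begin{setup}
In this section $\CT$ is a set of complexes of $\CS$-modules satisfying (P1), (P2) and (P3), and $n$ is the integer in (P3).
\end{setup}

\begin{con}\label{R}
For an $\CS$-module $M$, let $D^i(M)$ be the contractible complex $M\xrightarrow{1}M$ in degrees $i$ and $i+1$. Naturally in the complex $V$, we have
\begin{equation}\label{disc}
\Hom_{\BC(\Mod\CS)}(D^i(M),V)\cong\Hom(M,V^i).
\end{equation}
By a \emph{disc} we mean a complex $D^i(M)$ such that $-n\leq i<n$ and $M$ is a term of a member of $\CT$. Let $\CR$ be the full subcategory of $\BC(\Mod\CS)$ whose objects are the members of $\CT$ and the discs. Thus $\CR$ is small, its morphisms are chain maps, and its objects are concentrated in degrees $[-n,n]$. We write $\otimes$ for $\otimes_{\CR}$.

The inclusion $\iota:\CR\to\BC(\Mod\CS)$ is a bounded complex of functors $\CR\to\Mod\CS$, that is, of bimodules. It gives the tensor--Hom adjunction
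\[L:\K(\Mod\CR)\rightleftarrows\K(\Mod\CS):\Gamma,\qquad LP=P\otimes\iota,\quad\Gamma X=\Hom^\bullet(-,X)|_{\CR}.\]
The quotient of $\CR$ by the null-homotopic maps is $\CT$ with some zero objects adjoined, so its module category is $\Mod\CT$. Extension and restriction of scalars along this quotient give a second adjunction
\[\pi^*:\K(\Mod\CR)\rightleftarrows\K(\Mod\CT):\pi_*.\]
Here $(\pi^*P)(T)=P\otimes\Hom_{\K}(T,-)$, and $\pi_*$ extends a module by zero on the discs. All four functors are triangle functors.

Let $\D_0$ be the full triangulated subcategory of $\D(\Mod\CR)$ of those complexes $N$ for which $N(D)$ is acyclic for every disc $D$. Both $\pi_*$ and $\Gamma$ take values in $\D_0$, the latter because discs are contractible.
\end{con}

\begin{lemma}\label{key}
Let $P\in\D_0$ be a complex of projective $\CR$-modules. Then the units $P\to\pi_*\pi^*P$ and $P\to\Gamma LP$ are quasi-isomorphisms.
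\end{lemma}

\begin{proof}
All three complexes are acyclic at the discs, so it suffices to evaluate at $T\in\CT$. Put $E=\Hom^\bullet(T,-)$. This is a complex of covariant functors on $\CR$, concentrated in degrees $[-2n,2n]$. By (P2) and the contractibility of discs, its only cohomology is $\HT^0E=\Hom_{\K}(T,-)$. Hence the subcomplex
\[E':\qquad\cdots\lrt E^{-2}\lrt E^{-1}\lrt\CR(T,-)\lrt0\]
maps quasi-isomorphically both to $E$ and to $\HT^0E$. Consider the chain maps
\[\xymatrix@R=1.5pc{
P(T)=P\otimes\CR(T,-)\ar[r]^-a&P\otimes E'\ar[r]^-b\ar[d]^c&P\otimes\HT^0E=(\pi^*P)(T)\\
&\Hom^\bullet(T,LP),&}\]
where $a(x)=x\otimes1_T$, the map $b$ is induced by $E'\to\HT^0E$, and $c(x\otimes f)$ sends $t$ to $x\otimes f(t)$. The two units at $T$ are $ba$ and $ca$. We use \ref{double} to show that $a$, $b$ and $c$ are quasi-isomorphisms.

\emph{Rows.} For $p<0$, formula \eqref{disc} gives, naturally in $V\in\CR$,
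\[E^p(V)=\bigoplus_{i=-n}^{n+p}\Hom(T^{i-p},V^i)\cong\bigoplus_{i=-n}^{n+p}\CR(D^i(T^{i-p}),V).\]
The complexes $D^i(T^{i-p})$ are discs, since $i\leq n+p<n$. So the row $P\otimes E^p$ is a finite direct sum of complexes $P(D)$ with $D$ a disc, and is acyclic. As $a$ is the inclusion of the only remaining row, it is a quasi-isomorphism.

\emph{Columns.} Since $T$ and $\iota$ are bounded, $\Hom^\bullet(T,LP)$ is the total complex of the double complex with columns $\Hom^\bullet(T,P^j\otimes\iota)$, and these lie in degrees $[-2n,2n]$. On the $j$-th column, $b$ and $c$ are natural in the projective module $P^j$. We may therefore assume that $P^j=\bigoplus_\la\CR(-,V_\la)$ is free. Then $b$ is the quasi-isomorphism $\bigoplus_\la E'(V_\la)\to\bigoplus_\la\HT^0E(V_\la)$, and $c$ is the composite
\[\textstyle\bigoplus_\la E'(V_\la)\lrt\bigoplus_\la\Hom^\bullet(T,V_\la)\lrt\Hom^\bullet(T,\bigoplus_\la V_\la).\]
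The first arrow is a quasi-isomorphism because $E'\to E$ is one. The second is a quasi-isomorphism by (P1), since the discs among the $V_\la$ contribute a contractible direct summand to each side.
\end{proof}

\begin{proposition}\label{image}
The functors $\pi_*$ and $\Gamma$ induce triangle equivalences
\[\D(\Mod\CT)\xrightarrow{\ \sim\ }\D_0\xleftarrow{\ \sim\ }\D_{\CT}(\Mod\CS).\]
Moreover, if $X\in\K(\Mod\CS)$ and $P\to\Gamma X$ is a resolution, then $LP\in\CL$ and the adjoint map $LP\to X$ has a $\CT$-acyclic cone.
\end{proposition}

\begin{proof}
Let $F:\K(\Mod\CR)\rightleftarrows\CK:G$ be either of the two adjunctions, with unit $\eta$. Let $\CN$ consist of the objects $Y\in\CK$ for which $GY$ is acyclic. These are the acyclic complexes if $G=\pi_*$, and the $\CT$-acyclic complexes if $G=\Gamma$. So we must show that the induced triangle functor $\overline G:\CK/\CN\to\D_0$ is an equivalence.

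If $P$ is a resolution of $N\in\D_0$, then $N\cong P\cong GFP$ in $\D_0$ by Lemma \ref{key}. Hence $\overline G$ is dense.

Now let $X\in\CK$. Choose a resolution $q:P\to GX$, and let $e:FP\to X$ be its adjoint. We have $G(e)\eta_P=q$, and $\eta_P$ is a quasi-isomorphism by Lemma \ref{key}. Thus the cone of $e$ lies in $\CN$, and $X\cong FP$ in $\CK/\CN$. Since $P$ is K-projective, adjunction shows that $FP\in{}^\perp\CN$. For any $Y\in\CK$, adjunction and two applications of \ref{quot} give
\begin{align*}
\Hom_{\CK/\CN}(FP,Y)&\cong\Hom_{\CK}(FP,Y)\\
&\cong\Hom_{\K(\Mod\CR)}(P,GY)\cong\Hom_{\D_0}(P,GY).
\end{align*}
The composite sends $f$ to $\overline G(f)\eta_P$. As $\eta_P$ is invertible in $\D_0$, the functor $\overline G$ is fully faithful.
\end{proof}

\begin{theorem}\label{main}
Let $\CS$ be a small preadditive category and let $\CT$ be a set of complexes of $\CS$-modules satisfying {\rm(P1)}, {\rm(P2)} and {\rm(P3)}. There is a commutative diagram
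\[\xymatrix@R=1.3pc{
\D(\Mod\CT)\ar[r]^-{\sim}&\D_{\CT}(\Mod\CS)\\
\D^-(\Mod\CT)\ar[r]^-{\sim}\ar@{^{(}->}[u]&\D^-_{\CT}(\Mod\CS)\ar@{^{(}->}[u]\\
\D^{\bb}(\Mod\CT)\ar[r]^-{\sim}\ar@{^{(}->}[u]&\D^{\bb}_{\CT}(\Mod\CS)\ar@{^{(}->}[u]\\
\K^{\bb}(\Prj\CT)\ar[r]^-{\sim}\ar@{^{(}->}[u]&\thick(\oplus\CT)\ar@{^{(}->}[u]\\
\K^{\bb}(\prj\CT)\ar[r]^-{\sim}\ar@{^{(}->}[u]&\thick(\CT)\ar@{^{(}->}[u]}\]
in which every horizontal functor is a triangle equivalence.
\end{theorem}

\begin{proof}
Proposition \ref{image} gives a triangle equivalence $\Psi:\D_{\CT}(\Mod\CS)\to\D(\Mod\CT)$ with $\pi_*\Psi\cong\Gamma$. Taking cohomology, we get isomorphisms of $\CT$-modules
\begin{equation}\label{coh}
\HT^i(\Psi X)\cong\HT^i_{\CT}(X),\qquad i\in\Z.
\end{equation}
Let the first row be a quasi-inverse of $\Psi$. By \eqref{coh}, it restricts to the second and third rows.

By \ref{rel} and the last assertion of Proposition \ref{image}, the quotient functor restricts to an equivalence $\CL\to\D_{\CT}(\Mod\CS)$. Since $\CL$ is thick in $\K(\Mod\CS)$, the categories $\thick(\oplus\CT)$ and $\thick(\CT)$ may therefore be computed in $\D_{\CT}(\Mod\CS)$. By \eqref{coh}, (P1) and (P2), for any family $(T_\la)$ in $\CT$ we have
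\[\textstyle\Psi(\bigoplus_\la T_\la)\cong\bigoplus_\la\CT(-,T_\la).\]
So $\Psi$ matches $\oplus\CT$ with the free modules and $\CT$ with the representable modules. It then matches the thick subcategories that they generate, which gives the last two rows.
\end{proof}

\begin{remark}\label{compare}
By (P3), every bounded above complex lies in $\D^-_{\CT}(\Mod\CS)$. Conversely, if $X\in\D^-_{\CT}(\Mod\CS)$, then $\Gamma X$ has a bounded above resolution $P$, and $X$ is isomorphic to the bounded above complex $LP\in\CL$. By Proposition \ref{image} and \ref{quot}, $\D^-_{\CT}(\Mod\CS)$ is thus equivalent to the quotient of $\K^-(\Mod\CS)$ by its $\CT$-acyclic objects.

Moreover, $LP$ is the homotopy colimit of the complexes $L(P^{\geq-m})\in\thick(\oplus\CT)$, so it belongs to the localizing subcategory generated by $\CT$. Hence $\D^-_{\CT}(\Mod\CS)$ and $\D^{\bb}_{\CT}(\Mod\CS)$ are the essential images of the categories called $\K^-_{\CT}(\Mod\CS)$ and $\K^{-,\CT\bb}_{\CT}(\Mod\CS)$ in \cite{AHV}. This is how they enter the proof given there.
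\end{remark}

\subsection{Applications}
When the relative derived category is the ordinary one, we recover \cite[Theorem 3.21]{AHV}. Here and in Section 4 we use the fact that the compact objects of $\D(\Mod\CC)$ are exactly those of $\K^{\bb}(\prj\CC)$; see \cite[5.3]{Kel}.

\begin{scorollary}\label{absolute}
Suppose in addition that the $\CT$-acyclic complexes are exactly the acyclic ones. Then there is a triangle equivalence $\D(\Mod\CT)\simeq\D(\Mod\CS)$. It restricts to equivalences between the subcategories $\D^-$, between the subcategories $\D^{\bb}$, and between $\K^{\bb}(\prj\CT)$ and $\K^{\bb}(\prj\CS)$.
\end{scorollary}

\begin{proof}
We have $\D_{\CT}(\Mod\CS)=\D(\Mod\CS)$, and Remark \ref{compare} gives $\D^-_{\CT}(\Mod\CS)=\D^-(\Mod\CS)$. So Theorem \ref{main} yields the equivalence and its restriction to $\D^-$. As in \cite[Section 6]{Ric}, an object $X$ of $\D^-(\Mod\CC)$ has bounded cohomology if and only if, for each $Y\in\D^-(\Mod\CC)$, we have $\Hom(Y,X[i])=0$ for $i\ll0$. For the ``if'' part, take $Y$ to be the sum of all representable modules. The equivalence preserves this property, and it preserves compactness.
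\end{proof}

For example, let $T$ be a tilting complex over a ring $A$ and let $\CT=\{T\}$. Condition (P1) holds because $T$ is bounded with finitely generated terms. The hypothesis of Corollary \ref{absolute} holds because $\thick(T)=\thick(A)$. We obtain Rickard's equivalence in its unbounded form, $\D(\Mod\End_{\K}(T))\simeq\D(\Mod A)$, with no flatness assumption.

\section{Necessity of the smallness condition}
We now justify the form of (P1) adopted in the introduction.

\begin{proposition}\label{necessary}
Let $\CT$ be a set of complexes of $\CS$-modules satisfying {\rm(P2)} and {\rm(P3)}. A diagram as in Theorem \ref{main} exists if and only if {\rm(P1)} holds for every $i\in\Z$.
\end{proposition}

\begin{proof}
One implication is Theorem \ref{main}. Suppose that the diagram exists. Its first and last rows show that every $T\in\CT$ is compact in $\D_{\CT}(\Mod\CS)$. The complexes $T$, $T_\la[i]$ and $\bigoplus_\la T_\la[i]$ lie in $\CL$, so by \ref{quot} the quotient functor does not change the morphisms out of them. In particular, $\bigoplus_\la T_\la[i]$ remains a coproduct in $\D_{\CT}(\Mod\CS)$, and (P1) follows from the compactness of $T$.
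\end{proof}

Nicol\'as and Saor\'in \cite{NS} showed that the similar hypotheses of K\"onig's recollement theorem \cite{Kon} need to be strengthened. In our setting, even the first row of Theorem \ref{main} can fail if (P1) is assumed for $i=0$ only.

\begin{example}\label{padic}
Let $p$ be a prime, let $A=\Z_{(p)}$, and let $B$ be the ring of $p$-adic integers. Let $T$ be a free resolution of the $A$-module $B$ in degrees $-1$ and $0$, and put $\CT=\{T\}$. Then (P3) holds.

For any set $I$, an $A$-linear map $B\to B^{(I)}$ is determined by its value at $1$, because $B=A+p^kB$ for all $k$ and $\bigcap_kp^kB^{(I)}=0$. So $\End_{\K}(T)\cong B$, and (P1) holds for $i=0$. The module $J=\Q/A$ is injective and $B\cong\Hom_A(J,J)$ is flat. Hence
\[\Ext^1_A(B,B)\cong\Hom_A(\Tor_1^A(B,J),J)=0,\]
which gives (P2).

Acyclic complexes are $\CT$-acyclic, since $T$ is K-projective. Conversely, let $M$ be a cohomology module of a $\CT$-acyclic complex. The universal coefficient theorem gives $\Hom_A(B,M)=0=\Ext^1_A(B,M)$. The exact sequence $0\to B\xrightarrow{p}B\to A/pA\to0$ then shows that $\Hom_A(A/pA,M)=0=\Ext^1_A(A/pA,M)$. Thus $p$ acts bijectively on $M$, and $M$ is a $\Q$-vector space. Since $\Hom_{\Q}(B\otimes_A\Q,M)=\Hom_A(B,M)=0$, we get $M=0$. Therefore $\D_{\CT}(\Mod A)=\D(\Mod A)$.

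As $A$ is countable, every compact object of $\D(\Mod A)$ has a countable endomorphism ring. The compact object $B$ of $\D(\Mod\CT)=\D(\Mod B)$ has an uncountable one. So the two categories are not equivalent.
\end{example}

\end{document}
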